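\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Aliasing and Equilibrium Identification in L\'evy-Driven Linear Systems: a Solution by Exponent Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a stationary continuous-time linear system can be recovered from infrequent observations. With Gaussian noise, recovery fails in two well-known ways: sampling on a grid confuses frequencies, and the equilibrium law does not determine the causal graph. We show that jumps remove both obstacles. Among minimal state-space models with finitely many independent jump sources, including non-Gaussian CARMA models, the law of the sampled output determines the continuous-time model without any Nyquist condition. The equilibrium law alone determines the signed causal graph, cycles included, as soon as every variable has some jumps of its own. The rest of the noise may be arbitrarily dependent. For finitely many sources we list all systems that share an equilibrium law. Apart from changes of time scale, the only ambiguity in the part of the drift excited by jumps is a resonance between $\alpha$-stable jumps and eigenvalues in the ratio $1:(1+\alpha):(1+2\alpha):\cdots$. The only moment assumed is the logarithmic one needed for stationarity.
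\end{abstract}

\section{Introduction}

Many processes in economics, biology and engineering evolve continuously but can be observed only occasionally. The basic model for them is the linear system
\begin{equation}\label{eq:sde}
dX_t=MX_t\,dt+dZ_t,\qquad Y_t=CX_t,
\end{equation}
where $X$ is the state, $Y$ is the output and $Z$ is a L\'evy process. The drift matrix $M$ carries the causal content: its graph has an edge $v\to u$ when $u\ne v$ and $M_{uv}\neq0$. The model includes Ornstein--Uhlenbeck processes \cite{SY} and continuous-time autoregressive moving average (CARMA) processes \cite{Br}.

Two identification problems have received sustained attention. The first is the \emph{aliasing problem}. Observations at times $nh$ involve $e^{hM}$, which usually has many real logarithms. Phillips \cite{Ph} restored uniqueness through prior restrictions on $M$; see also \cite{Bl}. Hansen and Sargent \cite{HS} showed that positivity of the noise covariance typically leaves finitely many candidates. For L\'evy-driven models, the usual remedy is the Nyquist condition that all eigenvalues satisfy $|\operatorname{Im}\lambda|<\pi/h$ \cite{SS}. There are indications that non-Gaussian noise should help. The bispectrum can detect undersampling \cite{HW}, and non-Gaussian autoregressions in discrete time can be identified after subsampling by a finite factor \cite{Go,Ta}. We know of no corresponding identification theorem for \eqref{eq:sde}.

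The second is the \emph{equilibrium problem}, in which only the law of $X_0$ is available \cite{VH}. For Gaussian noise, the identification results in \cite{De,vS} take the graph as given. For non-Gaussian noise, the strongest result we know is that of Recke and Hansen \cite{RH}. They use cumulants to identify a generic drift matrix with a connected graph, up to scale. This does not decide whether a given matrix is identified, and it does not cover noise with heavy tails or unrestricted dependence.

Here we settle both problems for minimal systems with finitely many independent jump sources, and we obtain further results for arbitrary L\'evy noise.
\begin{enumerate}
\item Within this class there is no aliasing, however fast the system oscillates (Theorem~\ref{thm:alias}). Two further criteria exclude aliases driven by any L\'evy noise.
\item If every variable has jumps of its own, the equilibrium law determines the graph and the sign of every edge, under arbitrary dependence in the remaining noise (Theorem~\ref{thm:graph}).
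\item For finitely many sources, we give a necessary and sufficient condition for two systems to share an equilibrium law (Theorem~\ref{thm:class}). With independent non-Gaussian noise coordinates of finite variance, \emph{every} drift matrix with a connected graph is identified up to scale. With stable noise there are exceptions in every dimension $d\ge2$.
\end{enumerate}

Our starting point is an idea of Bai, Fang and Wang \cite{BFW}. In their structural causal models for extremes, the law of a system is an infinite exponent measure under which only one noise variable, or \emph{activation}, is nonzero at a time. The measure is therefore a sum over single activations, and causal direction can be read from its angular support. We apply this idea to the L\'evy measure of $X_0$. One activation now sweeps out a cone of dimension at most two. A competing drift must be tangent to that cone, since otherwise it would place infinite mass in a compact set. Tangency turns out to be very restrictive.

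The paper proceeds as follows. Section~\ref{sec:exp} introduces the exponent measure of a linear system and its rigidity. Section~\ref{sec:alias} treats aliasing, and Section~\ref{sec:eq} treats the equilibrium problem. Each of these two sections includes examples showing why its hypotheses are needed. Section~\ref{sec:sum} states what remains open, and Appendix~\ref{app} contains the proofs.

\section{Exponent measures of linear systems}\label{sec:exp}

We write $\E=\R^d\setminus\{0\}$ and $\mu(\varphi)=\int\varphi\,d\mu$, and we denote the coordinate vectors by $e_1,\dots,e_d$. For a linear map $T$, the measure $T\mu$ is the image of $\mu$ with any mass at the origin removed. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part. A prime always refers to a second system, and a dot denotes differentiation in $t$.

\subsection{Background on L\'evy-driven linear systems}

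\begin{definition}
A \emph{system} in $\R^d$ is a pair $(M,Z)$, where $M$ is a real Hurwitz matrix and $Z$ is a two-sided L\'evy process whose L\'evy measure $\nu$ satisfies $\int_{\|x\|>1}\log\|x\|\,\nu(dx)<\infty$. The Gaussian covariance of $Z$ is denoted by $Q$.
\end{definition}

We use the following standard facts \cite{SY,RR}. The stationary solution of \eqref{eq:sde} is $X_t=\int_{-\infty}^te^{(t-s)M}dZ_s$. Each vector $(X_{t_1},\dots,X_{t_k})$ is infinitely divisible, and its L\'evy measure is the image of $ds\otimes\nu$ under
\begin{equation}\label{eq:fdd}
(s,x)\longmapsto\big(\mathbf 1_{\{s\le t_i\}}e^{(t_i-s)M}x\big)_{i\le k}.
\end{equation}
The Gaussian part of $X$ has autocovariance $e^{tM}\Sigma$ for $t\ge0$, where $\Sigma$ is the unique solution of
\begin{equation}\label{eq:lyap}
M\Sigma+\Sigma M^\top+Q=0.
\end{equation}
The law of $X_0$ is the \emph{equilibrium law}. Its L\'evy measure is
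\begin{equation}\label{eq:Lambda}
\Lambda=\int_0^\infty e^{tM}\nu\,dt,
\end{equation}
which we call the \emph{exponent measure} of the system. By uniqueness in the L\'evy--Khintchine formula, two equilibrium laws agree up to a translation exactly when $\Lambda=\Lambda'$ and $\Sigma=\Sigma'$.

\subsection{Activations and their responses}

\begin{definition}
A vector $b\ne0$ is an \emph{activation} if $\nu(\R b)>0$. Its \emph{amplitude measure}, \emph{response} and \emph{response space} are
\[
\rho_b(B)=\nu\{rb:r\in B\},\qquad \gamma_b(t)=e^{tM}b,\qquad K_b=\spn\{b,Mb,M^2b,\dots\}.
\]
A system is \emph{finitely activated} if $\nu$ is carried by finitely many lines through the origin.
\end{definition}

A system is finitely activated exactly when $Z=W+\sum_{j=1}^mb_jL_j$, where $W$ is a Brownian motion with arbitrary drift and covariance, the $L_j$ are scalar pure-jump L\'evy processes, and all these processes are independent. The directions $b_j$ need not be known, and $m$ may be smaller or larger than $d$. We always take the $b_j$ to be pairwise nonparallel activations and write $\nu_j$ for the restriction of $\nu$ to $\R b_j$. Then
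\begin{equation}\label{eq:mix}
\Lambda=\sum_{j=1}^m\Lambda_j,\qquad \Lambda_j=\int_0^\infty e^{tM}\nu_j\,dt,
\end{equation}
and $\Lambda_j$ is carried by the cone $\{r\gamma_{b_j}(t):r\ne0,\ t\ge0\}$.

\begin{remark}[Relation to \cite{BFW}]
Formula \eqref{eq:mix} is the dynamic counterpart of the decomposition by activations in \cite[Section 2.3]{BFW}. There the model is static and acyclic, and the exponent measure is a homogeneous tail limit. Here it is an exact characteristic of the observed law, so heavy tails are not needed. L\'evy measures also play the role of exponent measures in the graphical models of \cite{EIT}. Neither paper considers the recovery of a drift matrix.
\end{remark}

\subsection{Basic properties and rigidity}

The first proposition records elementary consequences of \eqref{eq:Lambda}. Parts (a) and (b) are familiar from the theory of operator-selfdecomposable laws \cite{SY}.

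\begin{proposition}\label{pro:basic}
Every system has the following properties.
\begin{enumerate}
\item[(a)] For Borel $B\subset\E$ and $s\ge0$,
\begin{equation}\label{eq:flux}
\Lambda(e^{sM}B)=\Lambda(B)+\int_0^s\nu(e^{uM}B)\,du.
\end{equation}
\item[(b)] $\Lambda$ is the only L\'evy measure satisfying
\begin{equation}\label{eq:div}
\nu(\varphi)=-\int\langle Mx,\nabla\varphi(x)\rangle\,\Lambda(dx),\qquad\varphi\in C_c^1(\E).
\end{equation}
\item[(c)] The smallest subspace carrying $\Lambda$ is the smallest $M$-invariant subspace carrying $\nu$.
\end{enumerate}
\end{proposition}

The next theorem is our main tool. Both noises are arbitrary apart from the one activation named. Arithmetic progressions are taken in $\C$ and may have common difference zero, and eigenvalues are counted with multiplicity.

\begin{theorem}[Rigidity]\label{thm:rigid}
Suppose two systems in $\R^d$ satisfy $\Lambda=\Lambda'$, and let $b$ be an activation of the first.
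\begin{enumerate}
\item[(a)] $M'\gamma_b(t)\in\spn\{\gamma_b(t),M\gamma_b(t)\}$ for all $t\in\R$. In particular, $M'K_b\subset K_b$.
\item[(b)] If $b$ is not an eigenvector of $M$, there is $c\ge0$ such that $M'b-cMb\in\R b$ and $\nu'=c\nu$ on $\R b$.
\item[(c)] If the eigenvalues of $M|_{K_b}$ do not form an arithmetic progression, then $M'=cM+\lambda I$ on $K_b$, with $c$ as in \textup{(b)} and $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\begin{example}[Uniform damping]\label{ex:damp}
The term $\lambda I$ cannot be removed. Let $Z$ be symmetric $\alpha$-stable with $0<\alpha<2$. Then $\Lambda$ is homogeneous, so $\int\langle x,\nabla\varphi\rangle\,d\Lambda=\alpha\Lambda(\varphi)$. For $c>0$ and $\epsilon\ge0$, put
\[
M'=cM-\epsilon I,\qquad \nu'=c\nu+\epsilon\alpha\Lambda,
\]
and let $Z'$ be the symmetric stable process with L\'evy measure $\nu'$. By Proposition~\ref{pro:basic}(b) and symmetry, the two equilibrium laws coincide.
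\end{example}

\section{The aliasing problem}\label{sec:alias}

\subsection{Identification from a sampled output}

Fix $h>0$. An \emph{observed system} is a triple $(C,M,Z)$, with output $Y_t=CX_t$.

\begin{definition}
An observed system is \emph{$h$-minimal} if no proper $M$-invariant subspace carries $\nu$, and $\bigcap_{k\ge0}\ker(Ce^{khM})=\{0\}$.
\end{definition}

The first requirement excludes a purely Gaussian subsystem. The second excludes states that are invisible at every sampling time, and it is automatic when $C=I$.

Call $h$ \emph{regular} for $M$ if no two distinct eigenvalues of $M$ differ by an integer multiple of $2\pi i/h$. In that case $z\mapsto e^{hz}$ has a holomorphic inverse on a neighbourhood of the image of the spectrum, so $M$ is a polynomial in $e^{hM}$. The second requirement then reduces to ordinary observability of $(C,M)$. All but countably many $h$ are regular, and regularity puts no bound on the frequencies.

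We need two more notions. An activation $b$ is \emph{periodic} if it is not an eigenvector of $M$ but $e^{\tau M}b\in\R b$ for some $\tau>0$. This forces all modes in $K_b$ to have the same damping rate and commensurable frequencies. Next, let $w\in\C^d$ be an eigenvector of $M^\top$ with eigenvalue $-a+i\omega$. The function
\[
\Theta_w(x)=\arg(w^\top x)+\frac{\omega}{a}\log|w^\top x|\pmod{2\pi}
\]
is constant along each trajectory $t\mapsto e^{tM}x$ in $\{w^\top x\ne0\}$. When $\nu$ is finite, we say that $w$ has \emph{uniform phase} if $\Theta_w$ maps the restriction of $\nu$ to this set to a multiple of Lebesgue measure on the circle.

\begin{theorem}[No aliasing]\label{thm:alias}
Consider two $h$-minimal observed systems, with state dimensions $d$ and $d'$, such that $(Y_{nh})_{n\in\Z}$ and $(Y'_{nh})_{n\in\Z}$ have the same law. Suppose that one of the following holds.
\begin{enumerate}
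\item[(i)] Both systems are finitely activated.
\item[(ii)] The response spaces of the nonperiodic activations of the first system span $\R^d$.
\item[(iii)] The measure $\nu$ is finite, $h$ is regular for $M$, and no eigenvector of $M^\top$ has uniform phase.
\end{enumerate}
Then $d=d'$, and there is an invertible matrix $T$ with
\[
C=C'T,\qquad TM=M'T,\qquad T\nu=\nu'.
\]
Moreover, $(Y_t)_{t\in\R}$ and $(Y'_t)_{t\in\R}$ have the same law.
\end{theorem}

In (ii) and (iii), the second system is subject to minimality only. When $C=C'=I$, the conclusion reads $M=M'$. By (i), Ornstein--Uhlenbeck processes driven by independent non-Gaussian coordinates are therefore identified for every Hurwitz matrix and every $h>0$.

For a scalar CARMA process, $M$ is the companion matrix of a monic polynomial $\mathsf a$ of degree $d$, and $Z=e_dL$ for a scalar L\'evy process $L$. The row $C$ lists the coefficients of a monic polynomial $\mathsf b$ of smaller degree, so that $C(zI-M)^{-1}e_d=\mathsf b(z)/\mathsf a(z)$.

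\begin{corollary}\label{cor:carma}
Consider stationary causal CARMA processes of all orders for which $\mathsf a$ and $\mathsf b$ are coprime, $h$ is regular for $M$, and $L$ has nonzero L\'evy measure. Within this class, the law of $(Y_{nh})_{n\in\Z}$ determines $\mathsf a$, $\mathsf b$, the L\'evy measure of $L$, and the law of $(Y_t)_{t\in\R}$.
\end{corollary}

\begin{remark}[Relation to \cite{Go,Ta}]
The innovation of a subsampled autoregression is a mixture of finitely many independent variables, to which these papers apply the uniqueness theory of independent component analysis. The innovation of a sampled system \eqref{eq:sde} mixes a continuum of directions $\gamma_b(t)$, $0\le t\le h$. That theory then no longer applies, and the curve of directions must be distinguished from its reparametrizations.
\end{remark}

\subsection{Examples}

\begin{example}[One jump component is enough]
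For $\omega>0$, let $\mathsf a(z)=(z+1)^2+\omega^2$ and $\mathsf b(z)=z+\sqrt{1+\omega^2}$. If $L_1$ has mean zero and variance $2$, the output has autocovariance $e^{-|t|}\cos\omega t$. The frequencies $\omega+2\pi k/h$, $k\ge0$, thus give the same sampled autocovariances, and the same sampled law when $L$ is Brownian. If $\omega h\notin\pi\Z$ and $L$ has any jump component, Corollary~\ref{cor:carma} shows that their sampled laws are all different.
\end{example}

\begin{example}[Invisible states]
The kernel $k(t)=e^{-t}\cos(2\pi t/h)$ satisfies $k(t+h)=e^{-h}k(t)$. If $L$ is symmetric stable, the samples of $\int_{-\infty}^tk(t-s)\,dL_s$ form a first-order autoregression with symmetric stable innovations. They have the law of a sampled scalar Ornstein--Uhlenbeck process. So the second requirement of minimality cannot be replaced by ordinary observability.
\end{example}

\begin{example}[Rotations]
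Let $d=2$, $C=I$ and $M=-I+\omega J$, where $J$ is rotation by $\pi/2$ and $\omega>2\pi/h$. Put $\omega'=\omega-2\pi/h$ and $M'=-I+\omega'J$. Since $e^{hM}=e^{hM'}$, equal equilibrium laws give equal sampled laws. Indeed, the characteristic function of the innovation is a quotient of two values of the nonvanishing equilibrium characteristic function.

If $Z=Z'$ is a rotation-invariant compound Poisson process, the equilibrium laws agree. Hence the phase condition in (iii) is needed. If instead $Z=e_1L$ with $L$ symmetric $\alpha$-stable, apply Example~\ref{ex:damp} with $c=\omega'/\omega$ and $\epsilon=1-c$. This gives an alias with drift $M'$ that is not finitely activated. Hence periodic activations cannot be admitted in (ii), and (i) has to be imposed on both systems.
\end{example}

\section{Identification from the equilibrium law}\label{sec:eq}

\subsection{The causal graph under dependent noise}

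The following assumption is the analogue of the nonzero activation assumption in \cite{BFW}.

\begin{assumption}[Own jumps]\label{ass:own}
Each of $e_1,\dots,e_d$ is an activation.
\end{assumption}

Equivalently, $Z$ is the sum of a L\'evy process with independent non-Gaussian coordinates and an arbitrary independent L\'evy process. The second summand may represent any pattern of hidden common shocks.

\begin{theorem}\label{thm:graph}
Suppose two systems satisfy Assumption~\ref{ass:own} and have the same equilibrium law. Then there are $c_1,\dots,c_d>0$ such that
\[
M'_{uv}=c_vM_{uv}\qquad\text{for all }u\ne v.
\]
In particular, they have the same graph and the same edge signs. If also $K_{e_v}=\R^d$ for some $v$, and the eigenvalues of $M$ do not form an arithmetic progression, then $M'=cM+\lambda I$ with $c>0$.
\end{theorem}

The first statement has no exceptional parameter values. In the second, all off-diagonal entries are determined up to one common factor. Example~\ref{ex:damp} shows that neither $c$ nor $\lambda$ can be determined in general.

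\subsection{Classification for finitely activated systems}

Replacing $X_t$ by $X_{ct}$ changes $(M,\nu,Q)$ to $(cM,c\nu,cQ)$ and preserves the equilibrium law. We now describe the one further ambiguity that jumps can leave.

\begin{definition}[Resonance]\label{def:res}
An activation $b$ is \emph{resonant with index $\alpha\in(0,2)$} if both of the following hold.
\begin{enumerate}
\item $\rho_b(dr)=(q_+\mathbf 1_{\{r>0\}}+q_-\mathbf 1_{\{r<0\}})|r|^{-1-\alpha}dr$ for some $q_\pm\ge0$.
\item For some $a>0$ and $n\ge1$, we have $b=p_0+\dots+p_n$, where $p_k\ne0$ and $Mp_k=-a(1+k\alpha)p_k$.
\end{enumerate}
In this case, let $\bar\nu_b$ be the image of $\rho_b$ under $r\mapsto rp_0$, and define $N_b$ on $K_b=\spn\{p_0,\dots,p_n\}$ by
\[
N_bp_k=-a\alpha(k+1)p_{k+1},\qquad p_{n+1}=0.
\]
\end{definition}

We abbreviate the subscript $b_j$ to $j$. Terms with coefficient $\beta_j=0$ below are understood to be absent.

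\begin{theorem}[Classification]\label{thm:class}
Consider two finitely activated systems in $\R^d$, the first with activations $b_1,\dots,b_m$. Their equilibrium laws agree up to a translation if and only if $Q'=-(M'\Sigma+\Sigma M'^\top)$ and there are $c_j>0$ and $\beta_j\in\R$, with $\beta_j=0$ unless $b_j$ is resonant, such that
\begin{align}
M'&=c_jM+\beta_jN_j\quad\text{on }K_j,\qquad j=1,\dots,m,\label{eq:classM}\\
\nu'&=\sum_{j=1}^m\big\{(c_j+\beta_j)\nu_j-\beta_j\bar\nu_j\big\}.\label{eq:classnu}
\end{align}
\end{theorem}

A translation can always be absorbed into the deterministic drift of $Z'$.

\begin{corollary}\label{cor:global}
Suppose two finitely activated systems have the same equilibrium law.
\begin{enumerate}
\item[(a)] If the first has a nonresonant activation $b$ with $K_b=\R^d$, then $(M',\nu',Q')=(cM,c\nu,cQ)$ for some $c>0$.
\item[(b)] Let $\nu$ and $\nu'$ be carried by the coordinate axes, and let the first system satisfy Assumption~\ref{ass:own}. Suppose its graph has no distinct nodes $u,v$, each reachable from the other, such that $e_u$ and $e_v$ are resonant with the same index. Then $M'=MD$, where $D$ is a positive diagonal matrix that is constant on each weakly connected component of the graph.
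\end{enumerate}
\end{corollary}

The condition on resonances in (b) holds for every graph when the noise has finite variance, and for every noise when the graph is acyclic.

\begin{remark}[Relation to \cite{RH}]
For independent non-Gaussian coordinates, part (b) turns generic identifiability into identifiability of every Hurwitz matrix, and it allows an arbitrary Brownian covariance. Part (a) shows that a single jump source, in an unknown direction, can suffice. We use the entire equilibrium law, whereas \cite{RH} uses cumulants of two orders and also provides an estimator.
\end{remark}

\begin{example}[A resonant family in every dimension]\label{ex:res}
Let $d\ge2$, $\alpha\in(0,2)$ and $s_1<\dots<s_d$. Let $P(s)\in\R^d$ be the vector of Lagrange polynomials for these points, so that $P(s_v)=e_v$. Its entries form a basis of the polynomials of degree less than $d$. Hence there is a matrix $M_\theta$ with
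\[
M_\theta P(s)=-P(s)-\alpha(s-\theta)\,\partial_sP(s),
\qquad\text{so that}\qquad
e^{tM_\theta}P(s)=e^{-t}P\big(\theta+(s-\theta)e^{-\alpha t}\big).
\]
Its eigenvalues are $-(1+k\alpha)$, $0\le k<d$. Drive it by independent symmetric stable coordinates with amplitude measures $\alpha w_v|\theta-s_v|\,|r|^{-1-\alpha}dr$, where $w_1=\dots=w_{d-1}=1$ and $w_d=d-1$.

A change of variables shows that $\Lambda_v$ is the image under $(r,s)\mapsto rP(s)$ of $w_v|r|^{-1-\alpha}dr\,ds$, with $s$ between $s_v$ and $\theta$. For $\theta\in(s_{d-1},s_d)$, the weights add up to $v$ on $(s_v,s_{v+1})$, independently of $\theta$. All these systems therefore share one equilibrium law. Their graphs are strongly connected, because each response spans $\R^d$, and no two of the matrices are proportional. For $d=2$ and $(s_1,s_2)=(0,1)$,
\[
M_\theta=-I+\alpha\begin{pmatrix}-\theta&1-\theta\\ \theta&-(1-\theta)\end{pmatrix}.
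\]
The endpoints $\theta=1$ and $\theta=0$ give the same law with the opposite graphs $1\to2$ and $2\to1$. In each of them one node has no jumps, so Assumption~\ref{ass:own} cannot be dropped from Theorem~\ref{thm:graph}.
\end{example}

\section{Summary}\label{sec:sum}

The exponent measure of a linear system retains the trajectory produced by each single activation, and a competing drift has to follow the cone over that trajectory. For minimal systems with finitely many jump sources, this rules out aliasing. It also yields a complete description of the finitely activated systems with a given equilibrium law, and it identifies the signed causal graph under arbitrary common shocks.

Our results concern identification, and we have not constructed estimators. Other questions left open are: i) an explicit necessary and sufficient condition for aliasing under general noise, for which conditions (ii) and (iii) of Theorem~\ref{thm:alias} are only sufficient; ii) the equilibrium problem with unobserved states; and iii) nonlinear drifts.

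\appendix
\section{Proofs and technical lemmas}\label{app}

\subsection{Proof of Proposition \ref{pro:basic}}

By \eqref{eq:Lambda}, $\Lambda(e^{sM}B)=\int_{-s}^\infty\nu(e^{-tM}B)\,dt$, which gives (a).

For (b), Fubini's theorem gives
\[
\int\langle Mx,\nabla\varphi\rangle\,d\Lambda=\int\!\!\int_0^\infty\frac{d}{dt}\varphi(e^{tM}x)\,dt\,\nu(dx)=-\nu(\varphi).
\]
Conversely, let a L\'evy measure $\widetilde\Lambda$ satisfy \eqref{eq:div}. Apply that identity to $\int_0^\tau\varphi(e^{tM}\cdot)\,dt\in C^1_c(\E)$ to obtain
\[
\widetilde\Lambda(\varphi)-\widetilde\Lambda(\varphi\circ e^{\tau M})=\int_0^\tau\nu(\varphi\circ e^{tM})\,dt.
\]
As $\tau\to\infty$, the support of $\varphi\circ e^{\tau M}$ leaves every ball. Since $\widetilde\Lambda$ is finite outside the unit ball, the second term tends to zero. Hence $\widetilde\Lambda(\varphi)=\Lambda(\varphi)$.

For (c), an invariant subspace carrying $\nu$ clearly carries $\Lambda$. Suppose a subspace $W$ carries $\Lambda$. For $\nu$-almost every $x$ we have $e^{tM}x\in W$ for almost all $t\ge0$, and hence for all $t\ge0$. Thus the largest invariant subspace of $W$ carries $\nu$. \qed

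\subsection{Two lemmas on the response cone}

In this subsection $b\ne0$ is not an eigenvector of $M$, and $\gamma=\gamma_b$. The vectors $\gamma(t)$ and $\dot\gamma(t)=M\gamma(t)$ are then linearly independent for every $t$. Call a linear map $A$ of the complexification of $K_b$ \emph{tangent} if
\[
A\gamma=f_A\dot\gamma+g_A\gamma
\]
for some functions $f_A,g_A:\R\to\C$. The \emph{pair} $(f_A,g_A)$ is unique and real-analytic. It determines $A$, because $\gamma$ spans $K_b$. The pair of $M$ is $(1,0)$.

The algebra below is closely related to Lie's classification of finite-dimensional algebras of vector fields on the line; see \cite[Chapter 2]{Ol}. We prove what we need directly. All maps in the first lemma are restricted to the complexification of $K_b$.

\begin{lemma}\label{lem:alg}
Let $A$ and $B$ be tangent.
\begin{enumerate}
\item[(a)] $[A,B]=AB-BA$ is tangent, with pair $(f_B\dot f_A-f_A\dot f_B,\ f_B\dot g_A-f_A\dot g_B)$. In particular, $[A,M]$ has pair $(\dot f_A,\dot g_A)$.
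\item[(b)] If $f_A$ is a constant $c$, then $A=cM+\lambda I$ for a scalar $\lambda$.
\item[(c)] Suppose a tangent map $N$ has pair $(e^{\kappa t},ae^{\kappa t})$ with $\kappa\ne0$. Then $b=p_0+\dots+p_n$ for a basis $p_0,\dots,p_n$ such that
\[
Mp_k=-(a+k\kappa)p_k,\qquad Np_k=-\kappa(k+1)p_{k+1},\qquad p_{n+1}=0.
\]
The basis is real if $N$ and $\kappa$ are real.
\item[(d)] If $f_A$ is not constant, the eigenvalues of $M|_{K_b}$ form an arithmetic progression.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiation gives $A\dot\gamma=f_A\ddot\gamma+(\dot f_A+g_A)\dot\gamma+\dot g_A\gamma$. Therefore
\[
AB\gamma=f_Af_B\ddot\gamma+(f_B\dot f_A+f_Bg_A+f_Ag_B)\dot\gamma+(f_B\dot g_A+g_Ag_B)\gamma.
\]
Subtract the same expression with $A$ and $B$ exchanged.

(b) We have $(A-cM)\gamma=g_A\gamma$. The continuous function $g_A$ takes values in the finite spectrum of $A-cM$, so it is constant.

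(c) By (a), $[N,M]=\kappa N$. Thus $\kappa\tr N^k=\tr([N,M]N^{k-1})=0$ for all $k\ge1$, and $N$ is nilpotent. The curve $p(t)=e^{at}\gamma(t)$ solves $\dot p=e^{-\kappa t}Np$. Hence $p(t)=\exp(-e^{-\kappa t}N/\kappa)p_0$, where $p_0=e^{N/\kappa}b$. Put $p_k=(-N/\kappa)^kp_0/k!$, and let $n$ be the last index with $p_n\ne0$. Then
\[
\gamma(t)=\sum_{k=0}^ne^{-(a+k\kappa)t}p_k.
\]
The exponents are distinct, so comparing coefficients in $\dot\gamma=M\gamma$ gives the formula for $Mp_k$. The $p_k$ are thus independent, and their span contains $\gamma$. The other claims follow from their definition.

(d) The functions $f_B$, with $B$ tangent, form a finite-dimensional space $\mathcal F$. By (a), the surjection $B\mapsto f_B$ carries the operator $B\mapsto[B,M]$ to differentiation.

Suppose differentiation has an eigenvalue $\kappa\ne0$ on $\mathcal F$. Then some tangent $N\ne0$ satisfies $[N,M]=\kappa N$, so its pair is $e^{\kappa t}(f_0,g_0)$. If $f_0=0$, then $N$ is scalar by (b), which is impossible. After rescaling $N$, part (c) applies.

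Otherwise $\mathcal F$ consists of polynomials. It is closed under differentiation and has a nonconstant element, so some tangent $B$ has $f_B(t)=t$. By (a) and (b), $G=[B,M]$ equals $M+\lambda I$ for some $\lambda$. Then $[B,G]=G$, and the trace argument in (c) shows that $G$ is nilpotent. All eigenvalues of $M|_{K_b}$ therefore coincide.
\end{proof}

Choose $\epsilon>0$ so small that the lines $\R\gamma(t)$, $|t|<\epsilon$, are distinct. On $U=(\R\setminus\{0\})\times(-\epsilon,\epsilon)$, the map $\Pi(r,t)=r\gamma(t)$ is continuous and injective. For a L\'evy measure $\mu$, the formula $\widehat\mu(B)=\mu(\Pi B)$ thus defines a Borel measure on $U$ that is finite on compact sets.

\begin{lemma}\label{lem:chart}
Suppose $\Lambda=\Lambda'$ and $M'\gamma=f\dot\gamma+g\gamma$. For every $\varphi\in C_c^1(U)$,
\begin{align}
\widehat\nu(\varphi)&=-\widehat\Lambda(\partial_t\varphi),\label{eq:c1}\\
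\widehat{\nu'}(\varphi)-\widehat\nu(f\varphi)&=\widehat\Lambda\big(\dot f\varphi-g\,r\partial_r\varphi\big).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Let $F_s$ be the local flow on $U$ of $V=f\partial_t+g\,r\partial_r$. The differential of $\Pi$ maps $V$ to the vector field $x\mapsto M'x$, so $\Pi\circ F_s=e^{sM'}\Pi$ wherever $F_s$ is defined. Let $\psi=\varphi\circ\Pi^{-1}$ on $\Pi U$, and $\psi=0$ elsewhere. This is a bounded Borel function with compact support in $\E$. Identity \eqref{eq:flux} for the second system gives
\[
\Lambda(\psi\circ e^{-sM'})-\Lambda(\psi)=\int_0^s\nu'(\psi\circ e^{-uM'})\,du.
\]
For small $s$, the sets $F_u(\operatorname{supp}\varphi)$, $0\le u\le s$, lie in one compact subset of $U$. The identity then reads
\[
\widehat\Lambda(\varphi\circ F_{-s})-\widehat\Lambda(\varphi)=\int_0^s\widehat{\nu'}(\varphi\circ F_{-u})\,du.
\]
Divide by $s$ and let $s\downarrow0$. Dominated convergence yields $\widehat{\nu'}(\varphi)=-\widehat\Lambda(V\varphi)$. The same argument for the first system, with $V=\partial_t$, gives \eqref{eq:c1}. Subtracting \eqref{eq:c1} applied to $f\varphi$ gives \eqref{eq:c2}.
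\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

Write $\gamma=\gamma_b$ and $\rho=\rho_b$.

(a) First let $b$ not be an eigenvector of $M$. Suppose $\gamma(t_0)$, $M\gamma(t_0)$ and $M'\gamma(t_0)$ are independent for some $t_0>0$, and choose $r_0\ne0$ in the support of $\rho$. The map
\[
(r,t,s)\longmapsto e^{sM'}r\gamma(t)
\]
has injective differential at $(r_0,t_0,0)$. It is therefore injective on some box $I_1\times I_2\times[0,s_0]$ with $s_0>0$, where $I_1\subset\R\setminus\{0\}$ and $I_2\subset(0,\infty)$ are compact neighbourhoods of $r_0$ and $t_0$. By \eqref{eq:Lambda}, the set $B=\{r\gamma(t):r\in I_1,\ t\in I_2\}$ satisfies $\Lambda(B)\ge\rho(I_1)|I_2|>0$.

The sets $e^{sM'}B$, $0\le s\le s_0$, are pairwise disjoint and lie in a compact subset of $\E$. By \eqref{eq:flux} for the second system, each has mass at least $\Lambda(B)$. This is impossible for a L\'evy measure. Thus $\gamma\wedge M\gamma\wedge M'\gamma$ vanishes on $(0,\infty)$, and by analyticity on $\R$.

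If $b$ is an eigenvector, then $\Lambda(\R b)>0$. Choose $r_0b\neq0$ in the support of the restriction of $\Lambda$ to $\R b$. If $M'b\notin\R b$, the same argument applied to $(r,s)\mapsto e^{sM'}rb$ gives a contradiction.

(b) By (a), $M'\gamma=f\dot\gamma+g\gamma$ with real $f$ and $g$. Put $c=f(0)$, so that $M'b-cMb\in\R b$. For $x\ne0$, the set $\{t:e^{tM}x\in\R b\}$ is discrete or all of $\R$, by analyticity. The second case would make $b$ an eigenvector. Hence $\Lambda(\R b)=0$, that is, $\widehat\Lambda\{t=0\}=0$.

In \eqref{eq:c2}, take $\varphi(r,t)=\chi(r)\xi(t/\delta)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$, $\xi\in C_c^\infty(-1,1)$ and $\xi(0)=1$. As $\delta\downarrow0$, the integrand on the right stays bounded, has support in a fixed compact set, and tends to zero off $\{t=0\}$. So the right side tends to zero. The left side tends to $\rho'(\chi)-c\rho(\chi)$, where $\rho'(B)=\nu'\{rb:r\in B\}$. Thus $\rho'=c\rho$, and $c\ge0$ because $\rho\ne0$.

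(c) The hypothesis implies that $b$ is not an eigenvector. By Lemma~\ref{lem:alg}(d), $f$ is constant, and Lemma~\ref{lem:alg}(b) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:graph}}

Apply Theorem~\ref{thm:rigid} with $b=e_v$. If $e_v$ is an eigenvector of $M$, it is one of $M'$ by (a). Column $v$ then vanishes off the diagonal in both matrices, and we take $c_v=1$. Otherwise (b) provides $c_v$, which is positive because $\nu'(\R e_v)>0$. The last assertion follows from (c). \qed

\subsection{Proof of Theorem \ref{thm:class}}

By \eqref{eq:lyap}, the condition on $Q'$ is equivalent to $\Sigma=\Sigma'$. It remains to characterize $\Lambda=\Lambda'$. In Steps 1 and 2 we assume this equality and derive \eqref{eq:classM}.

Fix $b=b_j$ and write $\gamma=\gamma_b$ and $\rho=\rho_b$. By Theorem~\ref{thm:rigid}(a), both Hurwitz matrices preserve $K_b$, so
\[
c=\tr(M'|_{K_b})/\tr(M|_{K_b})>0.
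\]
If $b$ is an eigenvector of $M$, then $K_b$ is a line and $M'=cM$ on it. Suppose it is not, and write $M'\gamma=f\dot\gamma+g\gamma$.

\medskip\noindent\emph{Step 1: either $M'=cM$ on $K_b$, or the amplitude measure is stable.}
Decrease $\epsilon$ so that, for $0<|t|<\epsilon$, the vector $\gamma(t)$ avoids the finitely many lines carrying $\nu$ and $\nu'$. Then $\widehat\nu=\rho\otimes\delta_0$, and $\widehat{\nu'}$ is carried by $\{t=0\}$.

Let $\chi\in C_c^\infty(\R\setminus\{0\})$. By \eqref{eq:c1}, the distribution $\xi\mapsto\widehat\Lambda(\chi\otimes\xi)$ on $(-\epsilon,\epsilon)$ has derivative $\rho(\chi)\delta_0$. It is therefore the function $\sigma(\chi)+\rho(\chi)\mathbf 1_{\{t>0\}}$, for some constant $\sigma(\chi)$. Put $\chi_1=r\partial_r\chi$, and apply \eqref{eq:c2} to $\chi\otimes\xi$ with $\xi$ supported on one side of zero. We obtain
\[
\dot f\,\sigma(\chi)=g\,\sigma(\chi_1)\ \text{ on }(-\epsilon,0),\qquad
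\dot f\,\{\sigma(\chi)+\rho(\chi)\}=g\,\{\sigma(\chi_1)+\rho(\chi_1)\}\ \text{ on }(0,\epsilon).
\]
Both identities extend to $\R$ by analyticity. Their difference is
\begin{equation}\label{eq:sep}
\dot f(t)\,\rho(\chi)=g(t)\,\rho(r\partial_r\chi),\qquad t\in\R.
\end{equation}

If $g\equiv0$, then $f$ is constant because $\rho\ne0$, and $M'=cM$ on $K_b$. Otherwise, choose $t_0$ with $g(t_0)\ne0$ and set $\alpha=\dot f(t_0)/g(t_0)$. Then \eqref{eq:sep} gives $\rho(r\partial_r\chi)=\alpha\rho(\chi)$ for all $\chi$, and consequently $\dot f=\alpha g$. The first relation says that the distribution $|r|^{1+\alpha}\rho$ has zero derivative on each half-line. Hence $\rho$ has the form in Definition~\ref{def:res}. As $\rho$ is a nonzero L\'evy measure, $\alpha\in(0,2)$.

\medskip\noindent\emph{Step 2: in the second case, $b$ is resonant.}
Let $\mathcal F_0$ be the finite-dimensional complex space of functions $f_A$, where $A$ is tangent, $\tr A=0$ and $g_A=\dot f_A/\alpha$. Commutators have trace zero. So by Lemma~\ref{lem:alg}(a), $\mathcal F_0$ is closed under differentiation and under the bracket $(f_1,f_2)\mapsto f_2\dot f_1-f_1\dot f_2$. It contains the nonzero function $f-c$. It does not contain $1$, because the pair $(1,0)$ belongs to $M|_{K_b}$, whose trace is negative.

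Differentiation has an eigenfunction $e^{\kappa t}\in\mathcal F_0$, and necessarily $\kappa\ne0$. Suppose also that $e^{\mu t}\in\mathcal F_0$ with $\mu\ne\kappa$. We claim that $e^{(\mu+k\kappa)t}\in\mathcal F_0$ for all $k\ge0$. The bracket of this function with $e^{\kappa t}$ is
\[
(\mu+(k-1)\kappa)\,e^{(\mu+(k+1)\kappa)t}.
\]
For $k=0$ the coefficient is nonzero because $\mu\neq\kappa$. For $k\ge1$ it is nonzero because, by induction, $e^{(\mu+(k-1)\kappa)t}\in\mathcal F_0$, while $1\notin\mathcal F_0$. The claim follows and contradicts finite dimensionality.

Thus $\kappa$ is the only eigenvalue. If $\dim\mathcal F_0\ge2$, then $te^{\kappa t}\in\mathcal F_0$. Its bracket with $e^{\kappa t}$ is $e^{2\kappa t}$, which is again a contradiction. Therefore $f-c=\beta e^{\kappa t}$ with $\beta\ne0$. Both $\beta$ and $\kappa$ are real, since $f$ is.

The map $N=(M'-cM)/\beta$ on $K_b$ has pair $(e^{\kappa t},ae^{\kappa t})$ with $a=\kappa/\alpha$. Lemma~\ref{lem:alg}(c) gives $b=p_0+\dots+p_n$ with $Mp_k=-a(1+k\alpha)p_k$. Here $a>0$ because $M$ is Hurwitz, and $n\ge1$ because $b$ is not an eigenvector. So $b$ is resonant and $N=N_b$. This proves \eqref{eq:classM}.

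\medskip\noindent\emph{Step 3: the second noise.}
Now assume only \eqref{eq:classM}, and let $\varphi\in C_c^1(\E)$. Suppose $b=b_j$ is resonant, and put $\kappa=a\alpha$. From $\gamma(t)=\sum_ke^{-(a+k\kappa)t}p_k$ we get $N_j\gamma=e^{\kappa t}(\dot\gamma+a\gamma)$. Let $G(t)=\int\varphi(r\gamma(t))\,\rho(dr)$. Integration by parts in $r$ gives
\[
\int\big\langle rN_j\gamma(t),\nabla\varphi(r\gamma(t))\big\rangle\,\rho(dr)=e^{\kappa t}(\dot G+\kappa G)=\frac{d}{dt}\big(e^{\kappa t}G\big).
\]
We have $G(0)=\nu_j(\varphi)$. By homogeneity of $\rho$,
\[
e^{\kappa t}G(t)=\int\varphi\big(re^{at}\gamma(t)\big)\,\rho(dr)\longrightarrow\bar\nu_j(\varphi)\qquad(t\to\infty),
\]
since $e^{at}\gamma(t)\to p_0\ne0$. Integrating in $t$ yields $-\int\langle N_jx,\nabla\varphi\rangle\,d\Lambda_j=\nu_j(\varphi)-\bar\nu_j(\varphi)$. Each $\Lambda_j$ is carried by $K_j$ and satisfies \eqref{eq:div} with $\nu_j$ in place of $\nu$. Hence
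\[
-\int\langle M'x,\nabla\varphi\rangle\,d\Lambda=\sum_{j=1}^m\big\{(c_j+\beta_j)\nu_j(\varphi)-\beta_j\bar\nu_j(\varphi)\big\}.
\]
By Proposition~\ref{pro:basic}(b) for the second system, $\Lambda=\Lambda'$ holds exactly when the left side equals $\nu'(\varphi)$ for all $\varphi$. This is \eqref{eq:classnu}, and both implications are proved. \qed

\subsection{Proof of Corollary \ref{cor:global}}

In (a), Theorem~\ref{thm:class} gives $M'=cM$. Then \eqref{eq:div} and \eqref{eq:lyap} give $\nu'=c\nu$ and $Q'=cQ$.

In (b), take $b_v=e_v$ and suppose that $\beta_v\ne0$ for some $v$. Let $\ell=\R p_0$, where $p_0,\dots,p_n$ are the vectors associated with $e_v$. By \eqref{eq:classM}, $M'p_0$ has a nonzero component along $p_1$, so $M'\ell\not\subset\ell$. If $\ell$ were a coordinate axis, $p_0$ would be an activation and an eigenvector of $M$, contradicting Theorem~\ref{thm:rigid}(a). Thus $\nu(\ell)=\nu'(\ell)=0$, and \eqref{eq:classnu} shows that $\sum_u\beta_u\bar\nu_u$ vanishes on $\ell$.

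Distinct powers of $|r|$ are linearly independent on each half-line. Hence there is $u\ne v$ such that $\beta_u\ne0$, the activation $e_u$ has the same index as $e_v$, and $\bar\nu_u$ is carried by $\ell$. By the definition of $N_v$, the space $K_v$ is the smallest subspace that contains $\ell$ and is invariant under $M$ and $M'$. The same holds for $K_u$, so $K_u=K_v$. But $K_v$ lies in the span of the coordinate vectors of the nodes reachable from $v$, including $v$, and likewise for $u$. So $u$ and $v$ are reachable from each other, contrary to the hypothesis.

Therefore $M'=c_vM$ on $K_v$ for every $v$, and $M'=MD$ with $D=\operatorname{diag}(c_v)$. Apply this to $Me_v\in K_v$ and cancel the invertible factor $M$ to get $DMe_v=c_vMe_v$. Hence $c_u=c_v$ whenever $M_{uv}\ne0$. \qed

\subsection{Proof of Theorem \ref{thm:alias}}

Write $\Phi=e^{hM}$ and $\Phi'=e^{hM'}$.

\medskip\noindent\emph{Step 1: reduction to a common exponent measure.}
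Let $n=\max(d,d')$ and $Ox=(Cx,C\Phi x,\dots,C\Phi^nx)$, and define $O'$ in the same way. Both maps are injective by minimality and the Cayley--Hamilton theorem. For $x\ne0$, the analytic function $t\mapsto Ce^{tM}x$ is not identically zero, so $\Lambda\{x:Cx=0\}=0$.

Consider the L\'evy measure of $(Y_0,\dots,Y_{nh})$, obtained from \eqref{eq:fdd}. A point $(s,x)$ with $s>0$ is mapped to a vector whose first block is zero. A point with $s\le0$ is mapped to $Oe^{-sM}x$. The restriction of this L\'evy measure to vectors with nonzero first block is therefore $O\Lambda$. Hence $O\Lambda=O'\Lambda'$.

By Proposition~\ref{pro:basic}(c) and minimality, $O$ and $O'$ have the same range. Thus $d=d'$, and $O=O'T$ for an invertible $T$ with $T\Lambda=\Lambda'$. This means that $C\Phi^k=C'\Phi'^kT$ for $0\le k\le n$. It follows that $C'\Phi'^k(T\Phi-\Phi'T)=0$ for $0\le k<n$, so $T\Phi=\Phi'T$. Replacing the second system by $(C'T,T^{-1}M'T,T^{-1}Z')$, we may assume
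\[
C=C',\qquad\Phi=\Phi',\qquad\Lambda=\Lambda'.
\]
In particular, $M'$ commutes with $\Phi$.

\medskip\noindent\emph{Step 2: $M=M'$.}

\smallskip\noindent$\bullet$ Case (i). The proof of Theorem~\ref{thm:class} derives \eqref{eq:classM} from $\Lambda=\Lambda'$ alone. Since $\tr N_j=0$, comparing the determinants of $e^{hM}$ and $e^{hM'}$ on $K_j$ gives $c_j=1$. If $b_j$ is resonant, $M|_{K_j}$ has real eigenvalues, so it is a polynomial in $\Phi|_{K_j}$ and commutes with $M'|_{K_j}$. As $[N_j,M]=a\alpha N_j\ne0$, we must have $\beta_j=0$. Thus $M'=M$ on every $K_j$, and these spaces span $\R^d$ by minimality.

\smallskip\noindent$\bullet$ Case (ii). It suffices to show that $M'=M$ on $K_b$ for each nonperiodic activation $b$. If $b$ is an eigenvector of $M$, it is one of $M'$ by Theorem~\ref{thm:rigid}(a). The two real eigenvalues agree because $\Phi=\Phi'$.

Otherwise write $M'\gamma=f\dot\gamma+g\gamma$ with $\gamma=\gamma_b$, and restrict all maps to the complexification of $K_b$. Applying $\Phi$ to this identity shows that $f$ and $g$ have period $h$. Let $f_k,g_k$ be their Fourier coefficients, and put $\omega_0=2\pi/h$. The map $e^{-sM}M'e^{sM}$ is tangent with pair $(f(\cdot+s),g(\cdot+s))$. Hence
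\[
A_k=\frac1h\int_0^he^{-ik\omega_0s}\,e^{-sM}M'e^{sM}\,ds
\]
is tangent with pair $e^{ik\omega_0t}(f_k,g_k)$.

Suppose $f_k\ne0$ for some $k\ne0$. Since $f$ is real, $f_{-k}=\overline{f_k}$. Lemma~\ref{lem:alg}(a) and (b) give, for some $\mu\in\C$,
\[
[A_{\pm k},M]=\pm ik\omega_0A_{\pm k},\qquad [A_k,A_{-k}]=2ik\omega_0|f_k|^2(M+\mu I).
\]
With $H=2i(M+\mu I)/(k\omega_0)$, these relations become
\[
[H,A_{\pm k}]=\pm2A_{\pm k},\qquad[A_k,A_{-k}]=k^2\omega_0^2|f_k|^2H.
\]
After rescaling $A_k$, they are the defining relations of $\mathfrak{sl}_2(\C)$. In every finite-dimensional representation of this algebra, $H$ is diagonalizable with integer eigenvalues \cite[Sections 6.3 and 7.2]{Hu}. Therefore $e^{2h(M+\mu I)}=e^{-2\pi ikH}=I$. So $e^{2hM}b\in\R b$, contradicting nonperiodicity.

Hence $f$ is a constant $c$, and $M'=cM+\lambda I$ on $K_b$ with $\lambda$ real. Now $\Phi'b=\Phi b$ gives $e^{(c-1)hM}b=e^{-h\lambda}b$. Nonperiodicity forces $c=1$, and then $\lambda=0$.

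\smallskip\noindent$\bullet$ Case (iii). Since $M$ is a polynomial in $\Phi$, the matrix $R=M'-M$ commutes with $M$ and satisfies $e^{hR}=I$. It is thus diagonalizable with eigenvalues in $(2\pi i/h)\Z$. Suppose $R\ne0$. Then $M^\top$ and $R^\top$ have a common eigenvector $w$, with respective eigenvalues $\lambda=-a+i\omega$ and $i\delta\ne0$.

Let $\mu$ and $\mu'$ be the images of $\nu$ and $\nu'$ under $x\mapsto w^\top x$, restricted to $\C\setminus\{0\}$. We have
\[
\int_0^he^{tM}\nu\,dt=\Lambda-\Phi\Lambda=\int_0^he^{tM'}\nu'\,dt.
\]
Map this identity to $\C$ by $x\mapsto w^\top x$, and sum its images under multiplication by $e^{kh\lambda}=e^{kh(\lambda+i\delta)}$, $k\in\Z$. This gives
\[
\Gamma:=\int_\R e^{t\lambda}\mu\,dt=\int_\R e^{t(\lambda+i\delta)}\mu'\,dt.
\]
The measure $\Gamma$ is invariant under multiplication by $e^{t\lambda}$ and by $e^{t(\lambda+i\delta)}$ for all $t$. It is therefore rotation invariant.

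Put $\Theta(z)=\arg z+(\omega/a)\log|z|$. Each trajectory $t\mapsto e^{t\lambda}z$ keeps $\Theta$ fixed and spends time $1/a$ in $\{1\le|z|<e\}$. So, for every Borel subset $B$ of the circle,
\[
\mu\{\Theta\in B\}=a\,\Gamma\{1\le|z|<e,\ \Theta\in B\}.
\]
The right side is unchanged when $B$ is rotated, and $\mu$ is finite. Thus $w$ has uniform phase, contrary to the hypothesis. Hence $R=0$.

\medskip\noindent\emph{Step 3: the continuous-time law.}
From $M=M'$ and \eqref{eq:div} we get $\nu=\nu'$. The Gaussian parts of the sampled outputs agree, so $C\Phi^k(\Sigma-\Sigma')C^\top=0$ for all $k\ge0$. By minimality, $\Sigma C^\top=\Sigma'C^\top$. The Gaussian autocovariances $Ce^{tM}\Sigma C^\top$ therefore agree for all $t\ge0$.

By \eqref{eq:fdd}, corresponding finite-dimensional laws of $Y$ and $Y'$ now have the same L\'evy measure and Gaussian covariance, so they differ by a translation. That translation is zero, because $Y_t$ and $Y'_t$ both have the law of $Y_0$. \qed

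\subsection{Proof of Corollary \ref{cor:carma}}

For a companion matrix, $K_{e_d}=\R^d$, and $(C,M)$ is observable when $\mathsf a$ and $\mathsf b$ are coprime. Each model in the class is thus $h$-minimal and finitely activated. Given two of them with the same sampled law, take $T$ from Theorem~\ref{thm:alias}(i). Since $T\nu=\nu'$, we have $Te_d=\tau e_d$ for some $\tau\ne0$. It follows that $\mathsf b/\mathsf a=\tau\mathsf b'/\mathsf a'$. Both fractions are in lowest terms and all four polynomials are monic, so $\tau=1$, $\mathsf a=\mathsf a'$ and $\mathsf b=\mathsf b'$. The L\'evy measures of $L$ and $L'$ then agree because $T\nu=\nu'$. The equality of the continuous-time laws is part of Theorem~\ref{thm:alias}. \qed

\end{document}
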